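\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\allowdisplaybreaks
\let\pa\partial \let\na\nabla \let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\V}{{\mathcal V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fast-reaction limits for complex-balanced networks]{Fast-reaction limits in cross-diffusion systems for all complex-balanced networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fast-reaction limit is proved for reaction-cross-diffusion systems with an arbitrary complex-balanced network. The reactions may grow at any rate and may have continua of boundary equilibria. The initial data only need finite entropy. Strong compactness is obtained although the equilibrium constraint cannot, in general, be solved in terms of the conserved quantities. The main tool is a family of approximate coordinates that are invariant under all reactions close to equilibrium, with estimates up to the vacuum. The limit solves a closed cross-diffusion system under structural conditions and, for mass-action kinetics with linear diffusion, as long as this system has a positive classical solution.
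\end{abstract}

\maketitle

\section{Introduction}

In a fast-reaction limit, the equations control the time derivatives of the quantities conserved by the reactions, but not those of the concentrations. The usual remedy is to recover the concentrations from the conserved quantities by inverting the equilibrium relation. This works for $A\rightleftharpoons B+C$, but it fails already for $A+B\rightleftharpoons 2B$ and for the reversible enzyme mechanism. We show that the inversion can be avoided for every complex-balanced network.

Let $\Omega\subset\R^d$ ($d\ge1$) be a smooth bounded domain with outer normal $\nu$. We consider, for $u^\eps=(u_1^\eps,\ldots,u_n^\eps)$,
\begin{equation}\label{1.eq}
 \pa_tu^\eps-\Delta F(u^\eps)=\eps^{-1}Q(u^\eps)\ \mbox{ in }\Omega,\qquad
 \na F_i(u^\eps)\cdot\nu=0\ \mbox{ on }\pa\Omega,\qquad u^\eps(0)=u^I.
\end{equation}
There are finitely many reactions $y_r\to y_r'$, with complexes $y_r\ne y_r'$ in $[0,\infty)^n$ and rate constants $k_r>0$. With $\gamma_r=y_r'-y_r$, we set
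$$
 Q(u)=\sum_rk_ra_r(u)\gamma_r,\qquad
 a_r(u)=\prod_{i=1}^nq_i(u_i)^{y_{r,i}},\qquad b_r(u)=\prod_{i=1}^nq_i(u_i)^{y'_{r,i}}.
$$
The entropy density and the chemical potentials are
$$
 h(u)=\sum_{i=1}^nh_i(u_i),\qquad h_i(s)=\int_{u_i^*}^s\log q_i(\sigma)d\sigma\ge0,\qquad \mu(u)=h'(u),
$$
where $q_i(u_i^*)=1$. Let $S$ be the span of the $\gamma_r$ and let $P$ be a matrix of full row rank with kernel $S$. Letting $\eps\to0$, we expect to find
\begin{equation}\label{1.lim}
 \pa_tPu=\Delta PF(u),\qquad u\in\E:=\{u\in[0,\infty)^n:a_r(u)=b_r(u)\mbox{ for all }r\}.
\end{equation}

Bothe, Pierre, and Rolland \cite{BPR12} proved this limit for the reaction $A\rightleftharpoons B+C$ with linear diffusion. Daus, Desvillettes, and J\"ungel \cite[Theorem 3]{DDJ20} treated the same reaction with cross diffusion and general $q_i$. They assumed three growth conditions linking $q_i$ and $F$, continuity of $q_1^{-1}(q_2q_3)/u_i$ for $i=2,3$, and initial data that are bounded, uniformly positive, and in equilibrium. Later work includes linear reactions \cite{Ste21} and a reversible bulk-surface reaction \cite{HTT26}. General detailed-balanced networks were studied without diffusion by Mielke, Peletier, and Stephan \cite{MPS21}. They allow for slow reactions too, but they need their \emph{unique fast-equilibrium condition}, which reads here
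\begin{equation}\label{1.U}
 P\mbox{ is injective on }\E.
\end{equation}
For fixed $\eps$, reactions of arbitrary growth can be handled by renormalization \cite{ChJu19,Fis15}.

Our main result covers all complex-balanced networks. It requires neither \eqref{1.U} nor any of the hypotheses of \cite{DDJ20} just listed. We do not know of an earlier strong convergence result for general networks without \eqref{1.U}, even for linear diffusion.

We write $\R_+=[0,\infty)$, $\R_+^*=(0,\infty)$, $\Omega_T=\Omega\times(0,T)$ for an arbitrary $T>0$, and $h(v|u)=h(v)-h(u)-\mu(u)\cdot(v-u)$.

\bigskip
\noindent{\bf Assumptions.}
\begin{enumerate}[label=(A\arabic*),leftmargin=11mm]
\item Kinetics: $q_i\in C^0(\R_+)\cap C^1(\R_+^*)$, $q_i(0)=0$, $q_i'>0$ in $\R_+^*$, and $\sup q_i>1$.
\item Complex balance: $\sum_{r:\,y_r=y}k_r=\sum_{r:\,y_r'=y}k_r$ for every $y$.
\item Diffusion: $F\in C^0(\R_+^n;\R_+^n)\cap C^1((\R_+^*)^n;\R^n)$, $F_i(u)=0$ if $u_i=0$, and there are $\kappa_i>0$ such that
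$$
 z\cdot h''(u)F'(u)z\ge\sum_i\kappa_ih_i''(u_i)z_i^2\quad\mbox{for }u\in(\R_+^*)^n,\ z\in\R^n.
$$
\item Mass control: Either $S^\perp$ contains a vector with positive entries, or $|F(u)|/h(u)\to0$ as $|u|\to\infty$.
\item Behavior at the vacuum: $F\in C^1(\R_+^n;\R^n)$, and for every $R>0$ there is $C_R$ such that, for all $u\in(0,R]^n$ and all $i,j$,
$$
 C_R^{-1}\le u_iq_i'(u_i)/q_i(u_i)\le C_R,\qquad|\pa_jF_i(u)|\le C_R\sqrt{u_i/u_j}.
$$
\end{enumerate}

\begin{remark}[Discussion of the assumptions]\label{rem.ass}\rm
Every complex-balanced mass-action system satisfies (A1)--(A2) with $q_i(s)=s/u_i^*$, where $u^*$ is a positive equilibrium. For such a system, $F_i=\kappa_iu_i$ satisfies (A3)--(A5) for all $\kappa_i>0$. Assumption (A3) implies $\pa_iF_i\ge\kappa_i$, so $F_i(u)\ge\kappa_iu_i$.

The systems of \cite{DDJ20} satisfy (A1)--(A4). Indeed, their weak cross-diffusion condition with $\eta=0$ gives (A3), and $(2,1,1)\in S^\perp$. They satisfy \eqref{1.U}, since $q_1-q_2q_3$ increases strictly in the direction $(1,-1,-1)$. The power-law examples given there also satisfy (A5).
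\qed
\end{remark}

By (A2), $\sum_rk_r(a_r-b_r)=0$ and $Q=\sum_rk_r(a_r-b_r)y_r'$. Hence $Q=0$ on $\E$, and for positive $u$,
$$
 -\mu(u)\cdot Q(u)=D(u):=\sum_rk_r\Big(a_r\log\frac{a_r}{b_r}-a_r+b_r\Big)
 \ge D_0(u):=\sum_rk_r\big(\sqrt{a_r}-\sqrt{b_r}\big)^2.
$$
With the usual conventions, $D:\R_+^n\to[0,\infty]$ is lower semicontinuous. The function $D_0$ is continuous, and $\E=\{D_0=0\}$.

Since $Q(u)$ need not be integrable, we use a generalized notion of solution. For $\xi\in C_c^\infty(\R^n)$, let $[\xi]$ be the least constant such that, for $u\in(\R_+^*)^n$ and $z\in\R^n$,
$$
 |z\cdot\xi''(u)z|\le[\xi]\sum_ih_i''(u_i)z_i^2,\qquad
 |z\cdot\xi''(u)F'(u)z|\le[\xi]\sum_i\kappa_ih_i''(u_i)z_i^2.
$$
If $\xi=0$ in $\R_+^n\setminus[0,R]^n$, then (A5) gives
\begin{equation}\label{1.xi}
 [\xi]\le C(R)\max_{i,j}\sup_{u\in\R_+^n}\sqrt{u_iu_j}\,|\pa_{ij}\xi(u)|.
\end{equation}
Let $u:\Omega_T\to\R_+^n$ be measurable with $F(u)\in L^1(\Omega_T)$. Suppose that the truncations $T_Ru_i=\min\{R,\max\{u_i,1/R\}\}$ lie in $L^2(0,T;H^1(\Omega))$ for all $R>1$. They define $\na u_i$ on $\{u_i>0\}$, and we set $\na u_i=0$ elsewhere. Let
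$$
 \I(u)=\sum_{i:\,u_i>0}\kappa_ih_i''(u_i)|\na u_i|^2,\qquad
 J_\xi(u)=\sum_{i,j}\pa_i\xi(u)\pa_jF_i(u)\na u_j.
$$
We call $u$ a \emph{dissipative solution} to \eqref{1.eq} if there is a finite measure $\lambda\ge\I(u)dxdt$ on $\overline\Omega\times[0,T)$ such that the following hold.
\begin{enumerate}[label=(S\arabic*),leftmargin=11mm]
\item For all $\phi\in C^{2,1}(\overline{\Omega_T};S^\perp)$ with $\na\phi_i\cdot\nu=0$ on $\pa\Omega$ and $\phi(T)=0$,
$$
 \int_{\Omega_T}(u\cdot\pa_t\phi+F(u)\cdot\Delta\phi)dxdt+\int_\Omega u^I\cdot\phi(0)dx=0.
$$
\item For a.e.\ $t\in(0,T)$,
$$
 e(t):=\int_\Omega\big(h(u^I)-h(u(t))\big)dx-\lambda(\overline\Omega\times[0,t))-\frac1\eps\int_{\Omega_t}D(u)dxds\ge0.
$$
\item For all $\xi\in C_c^\infty(\R^n)$ and $\phi\in C_c^1(\overline\Omega\times[0,T))$,
$$
 \bigg|\int_{\Omega_T}\Big(\xi(u)\pa_t\phi-J_\xi(u)\cdot\na\phi+\frac\phi\eps\xi'(u)Q(u)\Big)dxdt
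 +\int_\Omega\xi(u^I)\phi(0)dx\bigg|\le[\xi]\int|\phi|d\lambda.
$$
\end{enumerate}
Condition (S3) is the renormalized formulation of \cite{ChJu19,Fis15}, except that the term quadratic in $\na u$ is only estimated, so that a defect measure is allowed. Thus the class contains the positive classical solutions and all renormalized solutions satisfying (S1)--(S2). We first show that it is never empty.

\begin{theorem}[Global existence of solutions]\label{thm.ex}
Let (A1)--(A5) hold, $\eps>0$, $u^I\ge0$, and $h(u^I)\in L^1(\Omega)$. Then \eqref{1.eq} has a dissipative solution in $\Omega_T$.
\end{theorem}

As in \cite{DDJ20,DLMT15}, we use the implicit Euler scheme and the duality method of \cite{PiSc97}. We need the latter for integrable data; see \cite{PiRo16} for earlier estimates of this kind. The main result is the following.

\begin{theorem}[Fast-reaction limit]\label{thm.fast}
Let (A1)--(A5) hold. Let $u^\eps$ be dissipative solutions with data $u^{I,\eps}\ge0$ such that $\int_\Omega h(u^{I,\eps})dx\le H_0$ and $u^{I,\eps}\rightharpoonup u^I$ weakly in $L^1(\Omega)$ as $\eps\to0$. Then, along a subsequence,
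$$
 u^\eps\to u,\quad F(u^\eps)\to F(u)\quad\mbox{strongly in }L^1(\Omega_T).
$$
The limit is a very weak solution to \eqref{1.lim}: it satisfies (S1), and $u\in\E$ a.e. Moreover,
\begin{equation}\label{1.ent}
 \int_\Omega h(u(t))dx+\int_{\Omega_t}\I(u)dxds\le H_0\quad\mbox{for a.e. }t.
\end{equation}
\end{theorem}

The idea is to approximate the coordinates $u_i$, uniformly on bounded sets, by functions $\xi$ with $|\xi'Q|\le CD_0$. Then the singular term in (S3) is bounded by the entropy production. The difficulty is to keep $[\xi]$ finite, because the sets $\{a_r=b_r\}$ may be tangent to each other and to $\pa\R_+^n$ at the vacuum. We construct $\xi$ by induction over the faces of $\R_+^n$. A related extension problem for linear subspaces arises in the study of products of projections \cite{KKM09}.

Next, we ask when \eqref{1.lim} is a closed system. A positive $u$ lies in $\E$ if and only if $\mu(u)\perp S$. Since $\mu$ is strictly monotone, $P$ is injective on $\E\cap(\R_+^*)^n$. We denote the inverse by $\Psi$, and under \eqref{1.U} we extend it to $\Psi=(P|_\E)^{-1}$. If $u=\Psi(Pu)$, then $v=Pu$ solves the cross-diffusion system
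\begin{equation}\label{1.closed}
 \pa_tv=\Delta PF(\Psi(v)),
\end{equation}
with entropy density $h(\Psi(v))$.

\begin{theorem}[Closure of the limit system]\label{thm.closed}
Consider the situation of Theorem \ref{thm.fast}.
\begin{enumerate}[label=\rm(\roman*),leftmargin=9mm]
\item If \eqref{1.U} holds, then $u=\Psi(Pu)$, and Theorem \ref{thm.fast} remains true without (A5) and (S3).
\item Suppose that every $z\in\E$ with $Pz\in P(\R_+^*)^n$ is positive, and that $F_i(z)\le Kz_i$ on $\R_+^n$ and $\int_\Omega u_i^Idx>0$ for all $i$. Then $u_i>0$ and $u=\Psi(Pu)$ a.e.
\end{enumerate}
\end{theorem}

Part (i) applies to all systems of \cite{DDJ20}, and its proof applies to the solutions constructed there. The last result allows for arbitrary boundary equilibria.

\begin{theorem}[Convergence to classical solutions]\label{thm.rate}
Let $q_i(s)=s/u_i^*$, $F_i(u)=\kappa_iu_i$, $y_r,y_r'\in{\mathbb N}_0^n$, and let (A2) hold. Let $\bar u\in C^{2,1}(\overline{\Omega_T};(\R_+^*)^n)$ solve \eqref{1.lim} with $\na\bar u_i\cdot\nu=0$ on $\pa\Omega$. Then there is $C$, independent of $\eps$ and $u^I$, such that all dissipative solutions to \eqref{1.eq} satisfy
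\begin{equation}\label{1.rate}
 \int_\Omega h(u^\eps(t)|\bar u(t))dx\le C\bigg(\eps+\int_\Omega h(u^I|\bar u(0))dx\bigg)\quad\mbox{for a.e. }t.
\end{equation}
If merely $Pu^I=P\bar u(0)$ and $\log u_i^I\in L^\infty(\Omega)$ for all $i$, then the left-hand side tends to zero in $L^\infty(t_0,T)$ as $\eps\to0$, for every $t_0>0$.
\end{theorem}

The initial layer is handled with the truncated relative entropy of Fischer \cite{Fis17}. For the last assertion, and only there, we use the global attractor theorem from the recent preprints \cite{Cra26,OAI26}: every solution to a complex-balanced mass-action system $\dot z=Q(z)$ with positive initial value converges to the positive equilibrium in $z(0)+S$.

One natural statement remains unproved. We expect that $u=\Psi(Pu)$ for all times, for every complex-balanced mass-action network with linear diffusion and fixed positive data. If $\E$ has boundary points above $P(\R_+^*)^n$, we show this only while \eqref{1.closed} has a positive classical solution.

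Sections \ref{sec.ex} and \ref{sec.fast} contain the proofs of Theorems \ref{thm.ex} and \ref{thm.fast}, and Section \ref{sec.id} those of Theorems \ref{thm.closed} and \ref{thm.rate}. Two lemmas on the equation $\pa_t\rho=\Delta w$ are proved in the appendix.

\section{Proof of the existence result}\label{sec.ex}

Let $\tau=T/N$ and $Q^\tau(u)=\eps^{-1}\chi(\tau u)Q(u)$, where $\chi\in C_c^\infty(\R^n;[0,1])$ equals one near the origin. Let $u^0=e^{\tau\Delta}T_{1/\tau}u^I$, where $e^{s\Delta}$ is the Neumann heat semigroup. Then $u^0\to u^I$ in $L^1(\Omega)$, and $\int_\Omega h(u^0)dx\le\int_\Omega h(u^I)dx$ for small $\tau$. We solve
\begin{equation}\label{2.scheme}
 u^k-\tau\Delta F(u^k)=u^{k-1}+\tau Q^\tau(u^k)\ \mbox{ in }\Omega,\qquad\na F_i(u^k)\cdot\nu=0\ \mbox{ on }\pa\Omega.
\end{equation}

\subsection{Existence for scheme \eqref{2.scheme}}

\begin{lemma}
If $u^{k-1}\in C^1(\overline\Omega;(\R_+^*)^n)$, then \eqref{2.scheme} has a solution $u^k$ in the same class, with $F(u^k)\in C^2(\overline\Omega)$.
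\end{lemma}

\begin{proof}
By (A3), $F'$ is invertible, $F_i\ge\kappa_iu_i$, and $F_i=0$ on $\{u_i=0\}$. So $F$ is a proper local diffeomorphism of $(\R_+^*)^n$, hence a diffeomorphism by Hadamard's theorem. For $\sigma\in[0,1]$, consider the fixed-point problem
$$
 U=(1-\tau\Delta)^{-1}\big(u^{k-1}+\sigma(U-u+\tau Q^\tau(u))\big),\qquad u=F^{-1}(U),
$$
for positive $U\in C^0(\overline\Omega;\R^n)$. By elliptic regularity, a fixed point lies in $C^2(\overline\Omega)$. It solves
$$
 \sigma u+(1-\sigma)U-\tau\Delta U=u^{k-1}+\sigma\tau Q^\tau(u).
$$
At a maximum point of $\sum_iU_i$, the Laplacian of this sum is nonpositive. Because of the Neumann condition, this is true on $\pa\Omega$ as well. At such a point, $\min\{\sum_iu_i,\sum_iU_i\}$ is therefore bounded, which gives $U_i\le C$ in $\Omega$.

If $u_i=0$ and $\gamma_{r,i}<0$, then $a_r(u)=0$. Thus $\tau Q_i^\tau(u)\ge-\omega(u_i)$ for a modulus of continuity $\omega$. At a minimum point of $U_i$, we find that
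$$
 (1+\kappa_i^{-1})U_i+\omega(U_i/\kappa_i)\ge\min u_i^{k-1}>0,
$$
so $U_i\ge c>0$. Both bounds are independent of $\sigma$, and we may assume $c\le u_i^{k-1}\le C$. The fixed-point map is compact on the closure of $\{c/2<U_i<2C\mbox{ for all }i\}$. For $\sigma=0$, it is constant with value in this set. Hence the Leray--Schauder degree equals one, and there is a fixed point for $\sigma=1$.
\end{proof}

\subsection{A priori estimates}

For $t\in((k-1)\tau,k\tau]$, set $u^\tau=u^k$ and $\lambda^\tau=\tau^{-1}h(u^{k-1}|u^k)+\I(u^k)$. Testing \eqref{2.scheme} with $\mu(u^k)$ and using (A3) gives
\begin{equation}\label{2.ent}
 \int_\Omega h(u^\tau(t))dx+\int_{\Omega_t}\Big(\lambda^\tau+\frac1\eps\chi(\tau u^\tau)D(u^\tau)\Big)dxds\le\int_\Omega h(u^I)dx.
\end{equation}

\begin{lemma}[Uniform integrability]\label{lem.tail}
Let (A1)--(A4) hold and $\int_\Omega h(u^I)dx\le H_0$. Let $u$ be either $u^\tau$ or a function satisfying (S1)--(S2). Then
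$$
 \int_{\{|u|>R\}}(|u|+|F(u)|)dxdt\to0\quad\mbox{as }R\to\infty,
$$
uniformly in $\tau$, $\eps$, $u^I$, and $u$.
\end{lemma}

\begin{proof}
Since $|u|\le C|F(u)|$, it is enough to treat $F(u)$. If $|F|/h\to0$, the entropy bound suffices. Otherwise, let $m\in S^\perp$ be positive, $\rho=m\cdot u$, and $w=m\cdot F(u)$. The initial mass is bounded, because $|u|\le C(1+h(u))$. Under (S1), Lemma \ref{lem.dual} yields
\begin{equation}\label{2.tail}
 \int_{\{\rho>R\}}w\,dxdt\le CR^{-1/(2d+2)}\big(1+\|w\|_{L^1(\Omega_T)}\big),\quad R\ge2.
\end{equation}
For $u=u^\tau$, we apply that lemma to $w$ and the piecewise linear interpolant $\tilde\rho$ of $m\cdot u^k$. As $\tilde\rho\ge\rho/2$ on the second half of each time step, \eqref{2.tail} follows again. On $\{\rho\le R\}$, we have $w\le C(R)$. Hence \eqref{2.tail} with one large $R$ bounds $\|w\|_{L^1(\Omega_T)}$, and the claim follows.
\end{proof}

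\subsection{Limit $\tau\to0$}

Fix an integer $l>1+d/2$. We use the following consequence of \cite[Theorem 5]{Sim87}:
\begin{itemize}[leftmargin=12mm]
\item[(AL)] A family that is bounded in $L^2(0,T;H^1(\Omega))$ and in $BV(0,T;H^l(\Omega)')$ is relatively compact in $L^1(\Omega_T)$.
\end{itemize}
Let $\xi\in C_c^\infty(\R^n)$. Since $[\xi]h\pm\xi$ are convex,
$$
 |\xi(u^k)-\xi(u^{k-1})-\xi'(u^k)(u^k-u^{k-1})|\le[\xi]h(u^{k-1}|u^k).
$$
Therefore, the piecewise linear interpolant $\xi^\tau$ of $\xi(u^k)$ satisfies
\begin{equation}\label{2.ren}
 \big|\pa_t\xi^\tau-\operatorname{div}J_\xi(u^\tau)-\xi'(u^\tau)Q^\tau(u^\tau)\big|\le[\xi]\lambda^\tau,\qquad J_\xi(u^\tau)\cdot\nu=0\mbox{ on }\pa\Omega.
\end{equation}
By (A5) and \eqref{2.ent}, $\min\{u_i^\tau,R\}$ is bounded in $L^2(0,T;H^1(\Omega))$ for each $R$. So $J_\xi(u^\tau)$ is bounded in $L^2(\Omega_T)$, and (AL) applies to $\xi(u^\tau)$. With Lemma \ref{lem.tail}, we obtain a subsequence such that $u^\tau\to u$ and $F(u^\tau)\to F(u)$ a.e.\ and in $L^1(\Omega_T)$. Then $J_\xi(u^\tau)\rightharpoonup J_\xi(u)$ in $L^2(\Omega_T)$. We may also assume that $\lambda^\tau dxdt$ converges weakly* to a measure $\lambda$ on $\overline{\Omega_T}$.

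Now (S1) and (S3) follow from \eqref{2.scheme} and \eqref{2.ren}. Let $j_i$ be a primitive of $(\kappa_ih_i'')^{1/2}$. Weak lower semicontinuity for $\na j_i(T_Ru_i^\tau)$, followed by $R\to\infty$, gives $\lambda\ge\I(u)dxdt$. Finally, Fatou's lemma in \eqref{2.ent} gives (S2). This proves Theorem \ref{thm.ex}.

\section{Proof of the fast-reaction limit}\label{sec.fast}

\subsection{Almost conserved coordinates}

We first work with smooth potentials $\tilde\mu_i(u)=\psi_i(\log u_i)$, where
\begin{equation}\label{3.psi}
 \psi_i\in C^\infty(\R),\qquad K^{-1}\le\psi_i'\le K,\qquad\psi_i^{(j)}\in L^\infty(\R)\quad\mbox{for all }j\ge2.
\end{equation}
Let $\B$ be the algebra of smooth functions on $(\R_+^*)^n$ that are bounded together with all their derivatives with respect to $\log u$. Using the variables $\tilde\mu$ instead gives the same algebra. We call a self-map $G$ of $(\R_+^*)^n$ \emph{regular} if $\log(G_i(u)/u_i)\in\B$ for all $i$ or, equivalently, $\tilde\mu_i\circ G-\tilde\mu_i\in\B$. Composition with a regular map preserves $\B$ and regularity.

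For a subspace $V\subset\R^n$ with orthogonal projection $\pi_V$, we define the affinity
$$
 A_V(u)=|\pi_V\tilde\mu(u)|.
$$
It is monotone in $V$. Since $(V+V')^\perp=V^\perp\cap V'^\perp$, we have $A_{V+V'}\le C(V,V')(A_V+A_{V'})$.

\begin{lemma}[Collapsing map]\label{lem.G}
Let $\V\ni\{0\}$ be a finite family of subspaces that is closed under sums, and let $\theta>0$. There are $\delta>0$, depending only on $\V$, $K$, $\theta$, and a regular map $G$ such that for all $u\in(\R_+^*)^n$:
\begin{enumerate}[label=\rm(\alph*),leftmargin=9mm]
\item $|G_i(u)-u_i|\le\theta u_i$ for all $i$;
\item there is $Y\in\V$ with $A_Y(u)\le\theta$ and $G(v)-v\in Y$ for all $v$ near $u$;
\item if $V\in\V$ and $A_V(u)\le\delta$, then $G'(u)V=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1: Weighted projections.} Fix $V\in\V$ and a matrix $L$ of full row rank with kernel $V$. Let $W$ be diagonal with entries $w_i=du_i/d\tilde\mu_i=u_i/\psi_i'(\log u_i)$. Set
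$$
 \Pi(u)=L^\top(LWL^\top)^{-1}LW,
$$
and $\Pi=0$ if $V=\R^n$. Then $LW(1-\Pi)=0$ and $\pi_V\Pi=0$. Cramer's rule and the Cauchy--Binet formula give the classical representation of weighted least-squares solutions \cite{BeTe90}:
$$
 \Pi(u)z=\sum_B\omega_B(u)L^\top(L_B^\top)^{-1}z_B,\qquad
 \omega_B=\frac{(\det L_B)^2\prod_{i\in B}w_i}{\sum_{B'}(\det L_{B'})^2\prod_{i\in B'}w_i}.
$$
Here $B$ and $B'$ run over the sets of columns forming an invertible square submatrix. All derivatives of $\log w_i$ of positive order with respect to $\log u$ are bounded. Hence $\omega_B\in\B$, and the entries of $\Pi$ lie in $\B$. Moreover, $|\Pi|\le C(V)$.

{\em Step 2: One subspace.} Let $\beta>0$, and let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Define $G_{V,\beta}(u)=z(1)$, where
$$
 \frac{d}{ds}\tilde\mu(z(s))=-\zeta\big(A_V(u)/\beta\big)\big(1-\Pi(z(s))\big)\pi_V\tilde\mu(u),\qquad z(0)=u.
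$$
As a function of $\tilde\mu(z)$ and $\tilde\mu(u)$, the right-hand side is bounded with all its derivatives. So $G_{V,\beta}$ is regular. It is the identity on $\{A_V\ge2\beta\}$. Since $LW(1-\Pi)=0$, we have $L\dot z=0$. Thus
\begin{equation}\label{3.disp}
 G_{V,\beta}(u)-u\in V,\qquad|\tilde\mu(G_{V,\beta}(u))-\tilde\mu(u)|\le C(V)\beta.
\end{equation}
If $A_V(u)<\beta$, then $\pi_V\tilde\mu(z(1))=0$. By strict monotonicity of $\tilde\mu$, at most one positive point of $u+V$ has this property. Consequently,
\begin{equation}\label{3.kill}
 G_{V,\beta}'(u)V=\{0\}\quad\mbox{if }A_V(u)<\beta.
\end{equation}

{\em Step 3: Composition.} List the nonzero members $V_1,\ldots,V_N$ of $\V$ by nondecreasing dimension. With $\Lambda\ge2$ to be chosen, set
$$
 \delta_j=\Lambda^j\delta,\qquad z^0=u,\qquad z^j=G_{V_j,\delta_j}(z^{j-1}),\qquad G(u)=z^N.
$$
Below, the constants depend only on $\V$. By \eqref{3.disp}, $|\tilde\mu(z^j)-\tilde\mu(u)|\le C\delta_j$. Fix $u$, and call $j$ \emph{active} if $A_{V_j}(z^{j-1})\le2\delta_j$. If $j$ is active, then $A_{V_j}(u)\le C\delta_j$. If not, the $j$th map is the identity near $z^{j-1}$. This gives (a) and (b) when $\delta_N$ is small in terms of $\V$, $K$, $\theta$, with $Y$ the sum of the active $V_j$.

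For (c), let $V\ne\{0\}$ and $A_V(u)\le\delta$. Let $Y_j\in\V$ be the sum of $V$ and all active $V_i$ with $i\le j$. By \eqref{3.disp}, the derivative of $u\mapsto z^j$ maps $V$ into $Y_j$. Also $A_{Y_j}(z^j)\le C_0\delta_j$ for $0\le j\le N$. We fix $\Lambda>C_0$, and then $\delta$.

Write $Y_j=V_{\iota(j)}$. Because of the ordering by dimension, $\iota$ is nondecreasing. Let $j\in\{1,\ldots,N\}$ be minimal with $\iota(j-1)\le j$. Then $\iota(j-1)=j$: this is clear for $j=1$, and otherwise $\iota(j-1)\ge\iota(j-2)>j-1$. Hence $Y_{j-1}=V_j$ and $A_{V_j}(z^{j-1})\le C_0\delta_{j-1}<\delta_j$. By \eqref{3.kill}, the derivative of the $j$th map annihilates $Y_{j-1}$. This proves (c).
\end{proof}

We cannot use $G$ as a test function, since $\pa_jG_i$ may be as large as $u_i/u_j$. The next lemma removes this singularity by arranging that each correction is of the size of the smallest variable on which it depends.

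\begin{lemma}[Estimates up to the vacuum]\label{lem.X}
Let $0<\theta<1$ and $p\in\{1,\ldots,n\}$. There are $\delta>0$, depending only on $(\gamma_r)$, $K$, $\theta$, and a smooth function $X$ on $(\R_+^*)^n$ such that
$$
 |X(u)-u_p|\le\theta u_p,\qquad\pa_iX\in\B\ \mbox{ for all }i,\qquad
 X'(u)\gamma_r=0\ \mbox{ if }|\gamma_r\cdot\tilde\mu(u)|\le\delta.
$$
In particular, $|\pa_iX|\le C$ and $|\pa_{ij}X|\le C/\max\{u_i,u_j\}$.
\end{lemma}

\begin{proof}
{\em Step 1: Construction.} For $I\subset\{1,\ldots,n\}$, we view $\R^I$ as a subspace of $\R^n$. By downward induction on $|I|$, choose finite families $\V_I\ni\{0\}$ of subspaces of $\R^I$, closed under sums, such that $\V_{\{1,\ldots,n\}}$ contains all lines $\R\gamma_r$ and
$$
 V\cap\R^{I\setminus\{k\}}\in\V_{I\setminus\{k\}}\quad\mbox{for }V\in\V_I,\ k\in I.
$$
By upward induction, we choose $\theta_I\in(0,\theta_0]$, small compared with all $\delta_J$, $J\subsetneq I$, and take $G_I$ and $\delta_I$ from Lemma \ref{lem.G}, applied in $(\R_+^*)^I$ to $\V_I$ and $\theta_I$. Here $\delta_\emptyset=1$. The smallness of $\theta_0$ and $\theta_I$ is specified below.

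We define functions $X_I$ and $g_I$ of $(u_i)_{i\in I}$. If $p\notin I$, let $X_I=g_I=0$. Let $X_{\{p\}}=g_{\{p\}}=G_{\{p\}}$. For all other $I$, set
$$
 \hat X_I=\sum_{J\subsetneq I}g_J,\qquad X_I=\hat X_I\circ G_I,\qquad g_I=X_I-\hat X_I.
$$
Then $X_I=\sum_{J\subset I}g_J$ for every $I$. By Lemma \ref{lem.G}(c),
\begin{equation}\label{3.inv}
 X_I'(u)V=\{0\}\quad\mbox{if }V\in\V_I,\ A_V(u)\le\delta_I.
\end{equation}
Lemma \ref{lem.G}(a) and induction give $|g_{\{p\}}-u_p|\le\theta_0u_p$ and $|g_I|\le C(n)\theta_0u_p$ for $I\ne\{p\}$. So $X=X_{\{1,\ldots,n\}}$ has the first and third properties if $\theta_0/\theta$ is small in terms of $n$. The second property follows once we show that
\begin{equation}\label{3.g}
 g_I/u_k\in\B\quad\mbox{for all }I\mbox{ and }k\in I.
\end{equation}

{\em Step 2: Proof of \eqref{3.g}.} The claim is clear if $p\notin I$ or $I=\{p\}$. Let $I$ be another set, and assume the claim for its proper subsets. Fix $u\in(\R_+^*)^I$, let $u_k$ be its smallest entry, and set $I'=I\setminus\{k\}$. It suffices to bound each derivative of $g_I$ with respect to $\log u$ (including that of order zero), at the point $u$, by $Cu_k$ with $C$ independent of $u$.

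We have $\hat X_I=X_{I'}+Z$, where $Z=\sum_{k\in J\subsetneq I}g_J$. Thus
$$
 g_I=(X_{I'}\circ G_I-X_{I'})+(Z\circ G_I-Z).
$$
The second bracket has the required bounds, since $Z/u_k\in\B$ and $G_I$ is regular.

For the first bracket, take $Y\in\V_I$ from Lemma \ref{lem.G}(b). Let $\gamma=0$ if $Y\subset\R^{I'}$. Otherwise, let $\gamma\in Y$ be a vector with $k$th entry one, fixed once for each pair $(Y,k)$. Set $f(v)=(G_I(v)-v)_k$, so that $f/v_k\in\B$ and $|f|\le\theta_Iv_k$. For $v$ near $u$,
$$
 G_I(v)-(v+f(v)\gamma)\in Y':=Y\cap\R^{I'}\in\V_{I'}.
$$
Since $u_k$ is the smallest entry, the points $G_I(v)$ and $v+sf(v)\gamma$, $0\le s\le1$, lie in the box $\{z:|z_i-u_i|\le C\theta_Iu_i,\ i\in I\}$. If $C\theta_I\le1/2$, then $A_{Y'}\le A_Y\le C_1\theta_I$ in this box. The constants $C$ and $C_1$ depend only on $\V_I$ and $K$. We require that $C\theta_I\le1/2$ and $C_1\theta_I\le\delta_J$ for all $J\subsetneq I$.

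By \eqref{3.inv}, $X_{I'}$ is then constant on the segment from $G_I(v)$ to $v+f(v)\gamma$. Hence, for $v$ near $u$,
$$
 X_{I'}(G_I(v))-X_{I'}(v)=f(v)\int_0^1X_{I'}'\big(v+sf(v)\gamma\big)\gamma\,ds.
$$
The entries of $X_{I'}'$ lie in $\B$ by the induction hypothesis. Furthermore,
$$
 \log(v_i+sf(v)\gamma_i)-\log v_i=\log\Big(1+s\gamma_i\frac{f(v)}{v_k}\frac{v_k}{v_i}\Big)
$$
has uniformly bounded derivatives with respect to $\log v$ at $v=u$, because $u_k\le u_i$ and the argument of the last logarithm is at least $1/2$. So all these derivatives of the integral are bounded at $u$. The factor $f$ supplies the factor $u_k$, which proves \eqref{3.g}.
\end{proof}

We return to the true potentials $\mu_i=\log q_i$.

\begin{lemma}[Test functions]\label{lem.test}
Let (A1) and (A5) hold, $\chi\in C_c^\infty(\R^n)$, and $\theta>0$. There are $C>0$ and $\Xi\in C^\infty((\R_+^*)^n)$, vanishing outside a bounded set, such that
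$$
 |\Xi-\chi|\le\theta,\qquad|\Xi'|\le C,\qquad\sqrt{u_iu_j}\,|\pa_{ij}\Xi|\le C,\qquad|\Xi'Q|\le CD_0.
$$
\end{lemma}

\begin{proof}
Let $\chi$ be supported in $(-R,R)^n$. Extend $s\mapsto\log q_i(e^s)$ affinely, with slope one, beyond $s=\log(2R)$. By (A5), the slopes of these functions lie in some interval $[K^{-1},K]$. Let $\delta$ be admissible in Lemma \ref{lem.X} for all $p$, for this $K$ and an accuracy $\theta'\le1/2$.

Since $\delta$ does not depend on the higher derivatives in \eqref{3.psi}, we may mollify afterwards. We obtain $\psi_i$ satisfying \eqref{3.psi} with the same $K$ and $|\gamma_r\cdot(\tilde\mu-\mu)|\le\delta/2$ in $(0,2R]^n$ for all $r$. Let $X^1,\ldots,X^n$ be the corresponding functions of Lemma \ref{lem.X}, and set $\Xi=\chi(X^1,\ldots,X^n)$. It vanishes outside $(0,2R]^n$ and satisfies the first three bounds if $\theta'$ is small.

Note that $\gamma_r\cdot\mu=\log(b_r/a_r)$. If $|\log(b_r/a_r)|\le\delta/2$, then $\Xi'\gamma_r=0$. Otherwise, $a_r\le C(\delta)(\sqrt{a_r}-\sqrt{b_r})^2$. Summing over $r$ gives the last bound.
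\end{proof}

\subsection{Limit $\eps\to0$}\label{sec.lim}

By (S2),
\begin{equation}\label{3.est}
 \lambda^\eps(\overline\Omega\times[0,T))+\frac1\eps\int_{\Omega_T}D_0(u^\eps)dxdt\le H_0,
\end{equation}
where $\lambda^\eps$ is the measure belonging to $u^\eps$. Fix $\chi$ and $\theta$, and take $\Xi$ from Lemma \ref{lem.test}. For $\eta>0$, the function $\xi_\eps(u)=\Xi(u_1+\eta,\ldots,u_n+\eta)$ on $\R_+^n$ extends to an element of $C_c^\infty(\R^n)$. Since $Q$ and $D_0$ are uniformly continuous on bounded sets, we can choose $\eta=\eta(\eps)$ so small that
$$
 |\xi_\eps-\chi|\le2\theta,\qquad|\xi_\eps'Q|\le CD_0+\eps\qquad\mbox{in }\R_+^n.
$$
Moreover, $|\xi_\eps'|\le C$ in $\R_+^n$ and $[\xi_\eps]\le C$ by \eqref{1.xi}, with $C$ independent of $\eps$.

By \eqref{3.est} and (A5), $\na\xi_\eps(u^\eps)$ and $J_{\xi_\eps}(u^\eps)$ are bounded in $L^2(\Omega_T)$, and $\eps^{-1}\xi_\eps'(u^\eps)Q(u^\eps)$ is bounded in $L^1(\Omega_T)$. So (S3) bounds $\xi_\eps(u^\eps)$ in $BV(0,T;H^l(\Omega)')$, uniformly in $\eps$. By (AL), this family is relatively compact in $L^1(\Omega_T)$. As $\theta$ is arbitrary, $(\chi(u^\eps))$ is totally bounded in $L^1(\Omega_T)$.

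We apply this to cutoffs $\chi$ of the coordinate functions and use Lemma \ref{lem.tail}. It follows that, along a subsequence, $u^\eps\to u$ and $F(u^\eps)\to F(u)$ a.e.\ and in $L^1(\Omega_T)$. Thus (S1) passes to the limit. Fatou's lemma and \eqref{3.est} give $D_0(u)=0$ a.e., that is, $u\in\E$. Inequality \eqref{1.ent} follows from (S2) by lower semicontinuity, as at the end of Section \ref{sec.ex}. This proves Theorem \ref{thm.fast}.

\section{Identification of the limit}\label{sec.id}

\subsection{Proof of Theorem \ref{thm.closed}}

(i) We have to prove compactness without (A5) and (S3). The truncations $T_Ru^\eps$ are bounded in $L^2(0,T;H^1(\Omega))$. Hence
$$
 \|e^{s\Delta}u^\eps-u^\eps\|_{L^1(\Omega_T)}\le2\|u^\eps-T_Ru^\eps\|_{L^1(\Omega_T)}+C(R)\sqrt s.
$$
By Lemma \ref{lem.tail}, the left-hand side tends to zero as $s\to0$, uniformly in $\eps$. For fixed $s$, (S1) bounds $e^{s\Delta}Pu^\eps$ in $W^{1,1}(\Omega_T)$. So $Pu^\eps$ converges in $L^1(\Omega_T)$ along a subsequence.

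By \eqref{1.U} and compactness, for all $R,\theta>0$ there is $\theta'>0$ such that, for $z,z'\in[0,R]^n$,
$$
 |Pz-Pz'|+D_0(z)+D_0(z')\le\theta'\quad\Longrightarrow\quad|z-z'|\le\theta.
$$
With \eqref{3.est} and Lemma \ref{lem.tail}, this shows that the subsequence of $(u^\eps)$ is Cauchy in measure. We conclude as in Section \ref{sec.lim}.

When $S^\perp$ contains a positive vector, the convergence proof uses only (S1), the bound on $\na T_Ru^\eps$, and $D_0(u^\eps)\to0$ in $L^1(\Omega_T)$. These properties hold for the solutions of \cite{DDJ20}; see Lemma 10 there and its proof.

(ii) The set $P(\R_+^*)^n$ is the interior of the polyhedral cone $P\R_+^n$. So there are finitely many nonzero vectors $m\in S^\perp\cap\R_+^n$ such that $Pz\in P(\R_+^*)^n$ if and only if $m\cdot z>0$ for all of them. For each such $m$, the functions $\rho=m\cdot u$ and $w=m\cdot F(u)$ satisfy the hypotheses of Lemma \ref{lem.pos}. Thus $Pu\in P(\R_+^*)^n$ a.e. Since $u\in\E$, the claim follows.

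\subsection{Proof of Theorem \ref{thm.rate}}

We write $u=u^\eps$, $\bar\mu=\mu(\bar u)$, and $H(t)=\int_\Omega h(u|\bar u)(t)dx$. Here $h(u|\bar u)=h(u)-\bar\mu\cdot u+\sum_i(\bar u_i-u_i^*)$.

{\em Step 1: Relative entropy.} The vector $\bar R$ with entries $\bar R_i=\pa_t\bar u_i-\kappa_i\Delta\bar u_i$ is bounded and lies in $S$, while $\bar\mu\in S^\perp$. We use $\bar\mu$, cut off in time, in (S1), and insert
$$
 \pa_t\bar\mu_i=\kappa_i(\Delta\bar\mu_i+|\na\bar\mu_i|^2)+\bar R_i/\bar u_i.
$$
Recall $e(t)\ge0$ from (S2) and $\lambda\ge4\sum_i\kappa_i|\na\sqrt{u_i}|^2dxdt$. For a.e.\ $s<t$, we obtain
\begin{align*}
 (H+e)(t)-(H+e)(s)\le-\int_s^t\!\!\int_\Omega\bigg(&\sum_i\kappa_i\big|2\na\sqrt{u_i}-\sqrt{u_i}\na\bar\mu_i\big|^2\\
 &+\frac{D(u)}\eps+\sum_i\Big(\frac{u_i}{\bar u_i}-1\Big)\bar R_i\bigg)dxd\sigma.
\end{align*}
This also holds for $s=0$, with $u(0)=u^I$ and $e(0)=0$.

We claim that the last sum is bounded in modulus by $Ch(u|\bar u)+C\sqrt{D(u)}$. If $|u_i/\bar u_i-1|\le1/2$ for all $i$, it equals $(\mu(u)-\bar\mu)\cdot\bar R+O(h(u|\bar u))$. In this case $\bar\mu\cdot\bar R=0$ and $|\mu(u)\cdot\bar R|\le C\max_r|\gamma_r\cdot\mu(u)|\le C\sqrt{D(u)}$. Otherwise, $1+|u|\le Ch(u|\bar u)$. This shows the claim. By the inequalities of Young and Gronwall,
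\begin{equation}\label{4.gron}
 (H+e)(t)\le C\big((H+e)(s)+\eps\big).
\end{equation}
The case $s=0$ gives \eqref{1.rate}.

{\em Step 2: Initial layer.} Let $\Phi_\sigma$ be the flow of $\dot z=Q(z)$ in $(\R_+^*)^n$. It exists for all $\sigma\ge0$, since $h$ decreases and $Q_i(z)\ge-Cz_i$ on bounded sets. Fix $L>0$. Let $\hat u^I\in C^\infty(\overline\Omega)$ have the same positive upper and lower bounds as $u^I$. For $t\le(L+1)\eps$, set $\hat u=\Phi_{t/\eps}(\hat u^I)$ and $\hat\mu=\mu(\hat u)$. Then $|\hat\mu|\le C_L$. Here and below, $C_L$ is independent of $\eps$ and of the choice of $\hat u^I$.

With $\zeta$ as in the proof of Lemma \ref{lem.G}, let $\xi_i(u)=u_i\zeta(\log|u|/\log R)$. Then $|\xi_i''|\le C/(|u|\log R)$, so $[\xi_i]\le C/\log R$. Following \cite{Fis17}, we set
$$
 E=h(u)-\hat\mu\cdot\xi(u)+\sum_i(\hat u_i-u_i^*).
$$
We fix $R=R(L)$ so large that $\sum_i[\xi_i]\sup|\hat\mu_i|\le1$ and $\frac12h(u|\hat u)\le E\le2h(u|\hat u)$. We use $\xi_i$ and $\hat\mu_i$, cut off in time, in (S3). The sum of the errors is at most $\lambda(\overline\Omega\times[0,t))$, which cancels against the same term in $e(t)$. Hence, for a.e.\ $t\le(L+1)\eps$,
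$$
 \int_\Omega E(t)dx+e(t)\le\int_\Omega E(0)dx+\int_{\Omega_t}\Big(\sum_iJ_{\xi_i}(u)\cdot\na\hat\mu_i+\frac\Theta\eps\Big)dxds,
$$
where
$$
 \Theta=-D(u)-\hat\mu\cdot\xi'(u)Q(u)-\sum_i\Big(\frac{\xi_i(u)}{\hat u_i}-1\Big)Q_i(\hat u).
$$
For $u$ near $\hat u$, we have
$$
 \Theta=\sum_i\Big(Q_i(u)\log\frac{u_i}{\hat u_i}-\Big(\frac{u_i}{\hat u_i}-1\Big)Q_i(\hat u)\Big)=O(|u-\hat u|^2).
$$
Elsewhere, $\Theta$ is bounded from above, since $\xi$ has compact support, and $E$ is bounded away from zero. Thus $\Theta\le C_LE$. For fixed $L$ and $\hat u^I$, the flux term is $O(\sqrt\eps)$ by the Cauchy--Schwarz inequality. Gronwall's lemma yields
\begin{equation}\label{4.layer}
 \int_\Omega h(u|\hat u)(t)dx+e(t)\le C_L\int_\Omega h(u^I|\hat u^I)dx+O(\sqrt\eps).
\end{equation}

{\em Step 3: Conclusion.} We use \eqref{4.gron} with $s\in(L\eps,(L+1)\eps)$ and the identity
$$
 h(u|\bar u)=h(u|\hat u)+(\hat\mu-\bar\mu)\cdot(u-\hat u)+h(\hat u|\bar u).
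$$
Let first $\eps\to0$ and then $\hat u^I\to u^I$ in $L^2(\Omega)$. By \eqref{4.layer} and the Csisz\'ar--Kullback inequality, $e(s)$ and the integrals of the first two terms vanish in this limit. Since $\sigma\mapsto h(\Phi_\sigma(u^I)|\bar u(0))$ is nonincreasing, we arrive at
$$
 \limsup_{\eps\to0}\|H\|_{L^\infty(t_0,T)}\le C\int_\Omega h\big(\Phi_L(u^I)\,\big|\,\bar u(0)\big)dx,
$$
with $C$ independent of $L$. As $Pu^I=P\bar u(0)$, the global attractor theorem gives $\Phi_L(u^I)\to\bar u(0)$ a.e.\ as $L\to\infty$. Dominated convergence finishes the proof.

\begin{remark}[Examples]\rm
Let $q_i(s)=s$, $k_r=1$, and $F_i=\kappa_iu_i$. Condition \eqref{1.U} fails in each of the following cases.
\begin{itemize}[leftmargin=5mm]
\item For the enzyme mechanism $A+X\rightleftharpoons Y\rightleftharpoons B+X$, the equilibria are given by $ax=y=bx$. They include all states with $x=y=0$. They are positive if $x+y>0$ and $a+b+y>0$. So Theorem \ref{thm.closed}(ii) yields \eqref{1.closed} globally in time, whenever all species have positive initial mass.
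\item The reaction $A+B\rightleftharpoons2B$ has a boundary equilibrium for each value of $a+b$. Here \eqref{1.closed} is a scalar uniformly parabolic equation. Theorem \ref{thm.rate} therefore applies for every $T$ if $Pu^I$ is smooth, positive, and compatible with the boundary condition.
\item For $A+X\rightleftharpoons B+X$, take the constant data $(a,b,x)=(2,1,c_\eps\eps)$ with $c_\eps\in[1,2]$. Then $a^\eps+b^\eps=3$ and $a^\eps-b^\eps=e^{-2c_\eps t}$. The data converge, but the solutions converge only along subsequences on which $c_\eps$ does, and the limit is not a function of $Pu$. Thus, in the generality of Theorem \ref{thm.fast}, subsequences are necessary and \eqref{1.lim} cannot be replaced by a closed system for $Pu$ that determines $u$.\qed
\end{itemize}
\end{remark}

\appendix
\section{Auxiliary results}

\begin{lemma}[Duality estimate for integrable data]\label{lem.dual}
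Let $\rho,w\in L^1(\Omega_T)$ and $\rho^I\in L^1(\Omega)$ be nonnegative. Suppose that $\pa_t\rho=\Delta w$ and $\rho(0)=\rho^I$, with no-flux conditions, in the very weak sense of (S1). Then, for $R\ge1$,
$$
 \int_{\{\rho>R\}}w\,dxdt\le CR^{-1/(2d+2)}\big(1+\|w\|_{L^1(\Omega_T)}\big),
$$
where $C$ depends only on $\Omega$ and an upper bound for $\|\rho^I\|_{L^1(\Omega)}$.
\end{lemma}

\begin{proof}
The spatial mean $\bar\rho$ is constant. Let $z(t)$ solve $-\Delta z=\rho(t)-\bar\rho$ with Neumann conditions and mean zero, and define $z^I$ in the same way from $\rho^I$. These functions are bounded in $L^{1+1/d}(\Omega)$. Let $W(t)=\int_0^tw\,ds$ and $Z=z^I-W$. Then $-\Delta Z=\rho-\bar\rho$, so $W-z^I+z$ is constant in space. Therefore,
\begin{equation}\label{a.W}
 \|W(T)\|_{L^{1+1/d}(\Omega)}\le C\big(1+\|w\|_{L^1(\Omega_T)}\big).
\end{equation}
Let $K\ge1$, and let $\vartheta$ be smooth and nonincreasing, with $\vartheta=1$ on $(-\infty,K]$ and $\vartheta=0$ on $[K+1,\infty)$. Assume first that all functions are smooth in space. Since $\pa_tZ=-w\le0$,
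\begin{align*}
 \int_\Omega\vartheta(Z)(\rho-\bar\rho)w\,dx&=\int_\Omega\vartheta(Z)\Delta Z\,\pa_tZ\,dx\\
 &=-\frac12\frac d{dt}\int_\Omega\vartheta(Z)|\na Z|^2dx-\frac12\int_\Omega\vartheta'(Z)\pa_tZ|\na Z|^2dx,
\end{align*}
and the last integral is nonnegative. Testing the equation for $z^I$ with $\int_0^{z^I}\vartheta(s)ds$ gives $\int_\Omega\vartheta(z^I)|\na z^I|^2dx\le CK$. As $\vartheta(Z)\ge\vartheta(z^I)$, we obtain
$$
 \int_{\Omega_T}\vartheta(z^I)\rho w\,dxdt\le C\big(K+\|w\|_{L^1(\Omega_T)}\big).
$$
In general, this inequality follows by applying $e^{s\Delta}$ to $\rho$, $w$, $\rho^I$ and using Fatou's lemma as $s\to0$. On the set $\{z^I>K\}$, which has measure at most $C/K$, we use \eqref{a.W} and H\"older's inequality instead. Altogether,
$$
 \int_{\{\rho>R\}}w\,dxdt\le C\big(K^{-1/(d+1)}+K/R\big)\big(1+\|w\|_{L^1(\Omega_T)}\big).
$$
We choose $K=\sqrt R$.
\end{proof}

The second lemma rests on the following lower bound of Krylov--Safonov type \cite{Kry12,Lin13}. Given $0<\kappa\le K$ and $\theta>0$, there is $c=c(d,\kappa,K,\theta)>0$ with this property: if $\varphi\ge0$ is smooth and $\pa_t\varphi-M\Delta\varphi=f$ in $B_1\times(0,1]$, where $\kappa\le M\le K$, $0\le f\le1$, and $\int f\,dxdt\ge\theta$, then $\varphi(\cdot,1)\ge c$ in $B_{1/2}$.

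\begin{lemma}[Positivity]\label{lem.pos}
In the setting of Lemma \ref{lem.dual}, let $\kappa\rho\le w\le K\rho$ with $\kappa>0$, and $\int_\Omega\rho^Idx>0$. Then $\rho>0$ a.e.\ in $\Omega_T$.
\end{lemma}

\begin{proof}
Suppose that a cylinder $\Sigma=B_r(x_0)\times(t_0,t_0+r^2)\Subset\Omega_T$ meets $A=\{\rho=0\}$ in a set of positive measure. Mollify $\rho$ and $w$ in space and time at scale $\eta$, and add $\eta$ and $\kappa\eta$, respectively. The resulting functions satisfy $\pa_t\rho_\eta=\Delta w_\eta$ near $\overline\Sigma$, and $M=w_\eta/\rho_\eta\in[\kappa,K]$ is smooth.

Let $f\in C_c^\infty(\Sigma;[0,1])$ with $\int f\,dxdt\ge|A\cap\Sigma|/2$. Solve $-\pa_t\varphi-M\Delta\varphi=f$ in $\Sigma$ with zero lateral and terminal data. Then $\varphi\ge0$, and its outer normal derivative is nonpositive. Green's formula and the lower bound above give
$$
 \int_\Sigma\rho_\eta f\,dxdt\ge\int_{B_r(x_0)}(\rho_\eta\varphi)(t_0)dx\ge c\int_{B_{r/2}(x_0)}\rho_\eta(t_0)dx,
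$$
with $c>0$ independent of $\eta$ and $f$. Let $f\to{\mathbf 1}_{A\cap\Sigma}$ and then $\eta\to0$. The same argument applies to small time shifts of $\Sigma$. Hence $\rho=0$ a.e.\ in a neighborhood of the base point $(x_0,t_0)$.

Any point of $\Omega\times(0,t_0)$ is the base point of the last member of a finite chain of such cylinders, each containing the base point of its predecessor. So $\rho=0$ a.e.\ in $\Omega\times(0,t_0)$, which contradicts the conservation of mass.
\end{proof}

\end{document}
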